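\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\veps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[Two-Phase Stefan Problem via Barriers]{A Barrier Proof of Existence for \\ a Singular Two-Phase Stefan Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker and Shkolnikov proved that the McKean--Vlasov form of a singular \textit{two-phase} Stefan problem on the line has a physical solution. Their solution is a limit of particle systems in the Skorokhod M1 topology. We give a short, self-contained proof in which the particles are replaced by an explicit deterministic recursion. A barrier inequality for the recursion, proved by induction, both prevents spikes in the non-monotone free boundary and bounds its limiting jumps by the physical size. The only compactness needed is a diagonal argument. The proof uses no moments of the initial data, and a corollary allows atoms at the origin.
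\end{abstract}

\maketitle

\section{Introduction}

Fix constants $\alpha,\beta\ge0$ and random variables $X_{0-}\ge0\ge Y_{0-}$. Let $B$ be a standard Brownian motion independent of $X_{0-}$, and $W$ one independent of $Y_{0-}$. This note is about the McKean--Vlasov system
\begin{equation}\label{prob}
\begin{split}
&X_t=X_{0-}+B_t-\Lambda_t,\qquad \sigma=\inf\{t\ge0:\,X_t\le0\},\\
&Y_t=Y_{0-}+W_t-\Lambda_t,\qquad \tau=\inf\{t\ge0:\,Y_t\ge0\},\\
&\Lambda_t=\alpha\bP(\sigma\le t)-\beta\bP(\tau\le t).
\end{split}
\end{equation}
The unknown is a deterministic c\`adl\`ag function $\Lambda:[0,\infty)\to\R$, with $\Lambda_{0-}:=0$.

\medskip

For $\beta=0$, system \eqref{prob} is the probabilistic form of the supercooled Stefan problem \cite{DNS22}, and versions of it describe networks of neurons \cite{DIRT15} and default contagion \cite{NS19,HLS19}. The case $\alpha,\beta>0$ was introduced by Baker and Shkolnikov \cite{BS24}. Here $\Lambda$ is the interface between a supercooled liquid and a superheated solid, or the net loss in one of two competing banking regions. The two phases pull $\Lambda$ in opposite directions, so it need not be monotone.

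\medskip

Solutions can jump, and the equations alone do not say how far. To select the jump sizes, put
\begin{equation}\label{K}
\begin{split}
K_t^+&:=\inf\big\{x>0:\,\alpha\bP(\sigma\ge t,\,X_{t-}\in[0,x])<x\big\},\\
K_t^-&:=\inf\big\{y>0:\,\beta\bP(\tau\ge t,\,Y_{t-}\in[-y,0])<y\big\}.
\end{split}
\end{equation}

\begin{defn}[\cite{BS24}]\label{def:phys}
We call a solution of \eqref{prob} \emph{physical} when, for all $t\ge0$, an upward jump at $t$ has size $K_t^+$ and a downward jump at $t$ has size $K_t^-$.
\end{defn}

Our aim is a simple proof of the following statement.

\begin{thm*}
Let $\alpha,\beta\ge0$ and $\bP(X_{0-}=0)=\bP(Y_{0-}=0)=0$. Then \eqref{prob} has a physical solution.
\end{thm*}

\begin{rmk}
The main theorem of \cite{BS24} is this statement for $\alpha,\beta>0$ and integrable $X_{0-}$, $Y_{0-}$. For the one-phase problem, existence without moment assumptions is already known; see \cite{BH26}, which even allows infinite mass. In Section \ref{sec:ext} we also remove the hypothesis on atoms.
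\end{rmk}

The proof in \cite{BS24} is the only earlier one we know of. It resolves cascades in a finite particle system, shows that the random empirical measures are tight over the M1 path space, and identifies their limits by adapting \cite{DIRT15}. It then bounds the jumps from above by a comparison with a one-phase particle system, to which the estimates of \cite{CRS23} apply. With one phase there is a different route, through the minimal solution \cite{CRS23,LS24}. That route favors one direction, whereas Definition \ref{def:phys} asks for small jumps in both.

\medskip

We discretize time instead. The scheme is the two-phase version of the one proposed by Kaushansky and Reisinger \cite{KR19}. With one phase and a sufficiently regular initial density, it converges to the physical solution \cite{KRSS23}. The idea that delayed feedback selects physical solutions goes back to \cite{DIRT15}. An implicit scheme, together with M1 compactness, is used in \cite{NS23} for a radial Stefan problem with surface tension.

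\medskip

The simplification comes from Lemma \ref{lem:barrier}: the discrete boundary cannot pass a level unless enough mass can reach that level to carry it there. We apply this twice. The first application gives an oscillation bound, which is a deterministic counterpart of the tightness estimate in \cite[Lemma 3.2]{BS24}. The second gives the upper bound on the jumps in a few lines. Two further steps are shortened versions of known arguments. Our crossing property rests on the observation in \cite[Proposition 3.4(i)]{ABPR11}, as does the one in \cite{BS24}. Our lower bound on the jumps is the Gaussian comparison of \cite[Proposition 1.2]{HLS19}, which was extended to two phases in \cite{BS24}. Both are proved in full below, and no result of the cited papers is used. Unlike \cite{BS24}, we say nothing about the convergence of particle systems.

\medskip

Section \ref{sec:scheme} sets up the scheme and its two estimates. In Section \ref{sec:compact} we extract a limit, and in Section \ref{sec:limit} we show that it is a physical solution. The hypotheses of the theorem are in force in these three sections.

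\medskip

We write $\Phi$ for the standard normal distribution function and take the probability space to be complete. It is convenient to set $B_t=W_t=0$ for $t<0$ and
\[
\xi_t:=X_{0-}+B_t,\qquad \eta_t:=Y_{0-}+W_t,\qquad t\in\R.
\]
The substitution $(\alpha,\beta,\xi,\eta,\Lambda)\mapsto(\beta,\alpha,-\eta,-\xi,-\Lambda)$ exchanges the two phases. It preserves the hypotheses and every construction below, and we refer to it as \emph{symmetry}.

\section{Time-Stepping Approximation}\label{sec:scheme}

Let $\T_n:=2^{-n}\Z$. We define $(\Lambda^n_t)_{t\in\T_n}$ by
\begin{equation}\label{scheme}
\begin{split}
&\Lambda^n_t=\alpha\bP(\sigma^n<t)-\beta\bP(\tau^n<t),\\
&\sigma^n=\inf\{t\in\T_n\cap[0,\infty):\,\xi_t\le\Lambda^n_t\},\\
&\tau^n=\inf\{t\in\T_n\cap[0,\infty):\,\eta_t\ge\Lambda^n_t\}.
\end{split}
\end{equation}
This is an explicit recursion: $\Lambda^n_t=0$ for $t\le0$, and the events $\{\sigma^n<t\}$, $\{\tau^n<t\}$ involve only the values of $\Lambda^n$ before time $t$.

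\begin{lem}[Barriers]\label{lem:barrier}
Let $s<v$ belong to $\T_n$, and let $c\in\R$.
\begin{enumerate}[label=(\roman*)]
\item If $\Lambda^n_s+\alpha\bP\big(\sigma^n\ge s,\,\min_{[s,v]}\xi\le c\big)\le c$, then $\Lambda^n\le c$ on $\T_n\cap[s,v]$.
\item If $\Lambda^n_s-\beta\bP\big(\tau^n\ge s,\,\max_{[s,v]}\eta\ge c\big)\ge c$, then $\Lambda^n\ge c$ on $\T_n\cap[s,v]$.
\end{enumerate}
\end{lem}

\noindent\textbf{Proof.} We prove (i) by induction on $t\in\T_n\cap[s,v]$. Suppose that $\Lambda^n\le c$ on $\T_n\cap[s,t)$. Then $\xi_{\sigma^n}\le c$ on the event $\{s\le\sigma^n<t\}$, and so
\[
\Lambda^n_t\le\Lambda^n_s+\alpha\bP(s\le\sigma^n<t)\le\Lambda^n_s+\alpha\bP\Big(\sigma^n\ge s,\,\min_{[s,v]}\xi\le c\Big)\le c.
\]
Part (ii) follows by symmetry. \qed

\medskip

After a quick rise of $\Lambda^n$, the surviving $Y$-mass is far from the boundary and cannot pull it back quickly. The next lemma makes this precise.

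\begin{lem}\label{lem:osc}
For all $s<u<v$ in $\T_n$ and all $r>0$,
\begin{equation}\label{osc}
\Lambda^n_u\le\max\big(\Lambda^n_s+r,\,\Lambda^n_v\big)+\frac{\beta(v-s)}{r^2}.
\end{equation}
\end{lem}

\noindent\textbf{Proof.} Put $c:=\Lambda^n_u-\beta(v-s)/r^2$. We may assume that $c>\Lambda^n_s+r$. On $\{\tau^n\ge u\}$ we have $\eta_s\le\Lambda^n_s<c-r$; for $s<0$ the first inequality is just $Y_{0-}\le0$. By Doob's maximal inequality,
\[
\bP\Big(\tau^n\ge u,\,\max_{[u,v]}\eta\ge c\Big)\le\bP\Big(\max_{t\in[s,v]}(W_t-W_s)\ge r\Big)\le\frac{v-s}{r^2}.
\]
Hence Lemma \ref{lem:barrier}(ii) applies on $[u,v]$ and gives $\Lambda^n_v\ge c$. \qed

\section{Compactness}\label{sec:compact}

Let $\T:=\bigcup_n\T_n$ be the dyadic rationals. By a diagonal argument, there is a subsequence along which $\bP(\sigma^n<q)$ and $\bP(\tau^n<q)$ converge for every $q\in\T$. From now on $n$ runs through this subsequence. The function
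\[
\lambda_q:=\lim_{n\to\infty}\Lambda^n_q,\qquad q\in\T,
\]
is a difference of two bounded non-decreasing functions, and it vanishes for $q\le0$. We can therefore define a c\`adl\`ag function $\Lambda$, with $\Lambda_{0-}=0$, by the first of the formulas
\begin{equation}\label{limit}
\Lambda_t=\lim_{q\downarrow t}\lambda_q,\qquad\Lambda_{t-}=\lim_{q\uparrow t}\lambda_q,\qquad t\ge0,
\end{equation}
and the second then holds as well. Both limits are taken over $q\in\T\setminus\{t\}$.

\begin{lem}\label{lem:spike}
The function $\Lambda$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $t_n\in\T_n$ and $t_n\to t\in[0,\infty)$ along some further subsequence, then $\limsup\Lambda^n_{t_n}\le\max(\Lambda_{t-},\Lambda_t)$ along that subsequence.
\item If $\Lambda_0>0$, there is a $C<\infty$ such that $\Lambda_t\ge\Lambda_0-Ct$ for all small $t\ge0$.
\end{enumerate}
\end{lem}

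\noindent\textbf{Proof.} For (i), take $s<t<v$ with $s,v\in\T$ and use \eqref{osc} with $u=t_n$. Let $n\to\infty$, then $s\uparrow t$ and $v\downarrow t$, and finally $r\downarrow0$.

For (ii), use \eqref{osc} with $r=\Lambda_0/2$ and dyadic $s<0<u<v$. Letting $n\to\infty$ and then $s\uparrow0$, $u\downarrow0$, we get $2r\le\max(r,\lambda_v)+\beta v/r^2$. When $\beta v<r^3$, this forces $\lambda_v\ge\Lambda_0-\beta v/r^2$. Now let $v\downarrow t$. \qed

\section{Small Step Limit}\label{sec:limit}

With $\Lambda$ as in \eqref{limit}, define $X=\xi-\Lambda$, $Y=\eta-\Lambda$ and $\sigma$, $\tau$ by the first two lines of \eqref{prob}. The main theorem is contained in the following one.

\begin{thm}\label{thm:exist}
The limit $\Lambda$ is a physical solution of \eqref{prob}. More precisely:
\begin{enumerate}[label=(\roman*)]
\item $\sigma^n\to\sigma$ and $\tau^n\to\tau$ in $[0,\infty]$, almost surely.
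\item $\Lambda_t=\alpha\bP(\sigma\le t)-\beta\bP(\tau\le t)$ for all $t\ge0$.
\item The jumps of $\Lambda$ have the sizes required by Definition \ref{def:phys}.
\end{enumerate}
\end{thm}

For (i) we need to know that $X$ crosses zero as soon as it touches it. Set
\[
\sigma_*:=\inf\{t\ge0:\,\min(X_{t-},X_t)\le0\},\qquad\sigma^*:=\inf\{t\ge0:\,X_t<0\},
\]
so that $\sigma_*\le\sigma\le\sigma^*$.

\begin{lem}[Crossing Property]\label{lem:cross}
Almost surely, $\sigma_*=\sigma^*$.
\end{lem}

\noindent\textbf{Proof.} On $\{0<\sigma_*<\sigma^*\}$, choose rationals with $0<p<\sigma_*<q<\sigma^*$. Then $\inf_{[p,q]}X=0$. For fixed $p$ and $q$ this has probability zero, because
\[
\inf_{[p,q]}X=B_p+\Big(X_{0-}+\inf_{t\in[p,q]}(B_t-B_p-\Lambda_t)\Big)
\]
is the sum of a non-degenerate Gaussian variable and a variable independent of it.

On $\{0=\sigma_*<\sigma^*\}$, right-continuity and $X_{0-}>0$ give $X_0=0$, that is, $\Lambda_0=X_{0-}>0$. Lemma \ref{lem:spike}(ii) then yields $0\le X_t\le B_t+Ct$ for all small $t$. By the law of the iterated logarithm, this too has probability zero. \qed

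\medskip

\noindent\textbf{Proof of Theorem \ref{thm:exist}.} By symmetry, it is enough to treat $\sigma$ in (i) and upward jumps in (iii).

\medskip

\noindent\textbf{Proof of (i).} Fix a sample path. If $X_t<0$, then $\xi_q<\lambda_q$ for every $q\in\T$ slightly larger than $t$, and for such $q$ we have $\sigma^n\le q$ once $n$ is large. Hence $\limsup\sigma^n\le\sigma^*$. If $\sigma^n\to t<\infty$ along a subsequence, then Lemma \ref{lem:spike}(i) gives
\[
\xi_t=\lim\xi_{\sigma^n}\le\limsup\Lambda^n_{\sigma^n}\le\max(\Lambda_{t-},\Lambda_t),
\]
so that $t\ge\sigma_*$. Hence $\liminf\sigma^n\ge\sigma_*$, and Lemma \ref{lem:cross} completes the argument.

\medskip

\noindent\textbf{Proof of (ii).} By (i), we have $\bP(\sigma<q)\le\lim_n\bP(\sigma^n<q)\le\bP(\sigma\le q)$ for $q\in\T$. Both bounds tend to $\bP(\sigma\le t)$ as $q\downarrow t$. The same holds for $\tau$, so (ii) follows from \eqref{scheme} and \eqref{limit}.

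\medskip

\noindent\textbf{Proof of (iii).} Fix $t\ge0$ with $L:=\Lambda_t-\Lambda_{t-}>0$. On $\{\sigma\ge t\}$ we have $X_{t-}\ge0$, so the condition $X_{t-}\in[0,x]$ in \eqref{K} can be read as $X_{t-}\le x$.

\medskip

\noindent\emph{Upper bound.} Take any $x>0$ with $\alpha\bP(\sigma\ge t,\,X_{t-}\le x)<x$, and put $c:=\Lambda_{t-}+x$. As $s\uparrow t$ and $v\downarrow t$ in $\T$, the events $\{\sigma\ge s,\,\min_{[s,v]}\xi\le c\}$ decrease to $\{\sigma\ge t,\,X_{t-}\le x\}$, and $\lambda_s\to\Lambda_{t-}$. We can thus fix dyadic $s$ and $v$, with $s<t<v$, such that
\[
\lambda_s+\alpha\bP\Big(\sigma\ge s,\,\min_{[s,v]}\xi\le c\Big)<c.
\]
By (i), $\limsup_n\mathbf{1}_{\{\sigma^n\ge s\}}\le\mathbf{1}_{\{\sigma\ge s\}}$ almost surely. Fatou's lemma now shows that the hypothesis of Lemma \ref{lem:barrier}(i) holds for all large $n$. Therefore $\lambda\le c$ on $\T\cap[s,v]$, which gives $\Lambda_t\le c$, that is, $L\le x$. Taking the infimum over $x$, we obtain $L\le K_t^+$.

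\medskip

\noindent\emph{Lower bound.} Suppose that $L<K_t^+$, and choose $r>0$ with $4r<\min(L,K_t^+-L)$. On $\{\tau\ge t\}$ we have $Y_t=Y_{t-}-L\le-4r$. In particular $\bP(\tau=t)=0$, so $L=\alpha\bP(\sigma=t)$ by (ii). Since $\{\sigma=t\}=\{\sigma\ge t,\,X_t\le0\}$, the definition of $K_t^+$ gives
\begin{equation}\label{mass}
\alpha\bP(\sigma>t,\,X_t\le x)=\alpha\bP(\sigma\ge t,\,X_{t-}\le L+x)-L\ge x,\qquad 0\le x\le4r.
\end{equation}

Let $\veps>0$ be so small that $|\Lambda-\Lambda_t|\le r$ on $[t,t+\veps]$. Put $a:=\Lambda_{t+\veps}-\Lambda_t$ and $Z:=B_{t+\veps}-B_t$. If $\sigma>t$ and $X_t\le a-Z$, then $\sigma\le t+\veps$. As $Z$ is independent of $(X_s)_{s\le t}$, inequality \eqref{mass} yields
\begin{equation}\label{gain}
\begin{split}
\alpha\bP(t<\sigma\le t+\veps)&\ge\E\big[\min\big((a-Z)^+,4r\big)\big]=\int_{-a}^{4r-a}\Phi\Big(-\frac{z}{\sqrt\veps}\Big)\,\dd z\\
&=a+\int_{a}^{4r-a}\Phi\Big(-\frac{z}{\sqrt\veps}\Big)\,\dd z\ge a+r\,\Phi\Big(-\frac{2r}{\sqrt\veps}\Big).
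\end{split}
\end{equation}
In the second line we used $\Phi(z)+\Phi(-z)=1$ and then $[r,2r]\subset[a,4r-a]$. On the other hand, $t<\tau\le t+\veps$ requires $\max_{s\in[t,t+\veps]}(W_s-W_t)\ge3r$. The reflection principle therefore gives
\begin{equation}\label{loss}
\beta\bP(t<\tau\le t+\veps)\le2\beta\,\Phi\Big(-\frac{3r}{\sqrt\veps}\Big).
\end{equation}
By (ii), the left-hand side of \eqref{gain} minus that of \eqref{loss} equals $a$. It follows that
\[
r\,\Phi\Big(-\frac{2r}{\sqrt\veps}\Big)\le2\beta\,\Phi\Big(-\frac{3r}{\sqrt\veps}\Big)
\]
for all small $\veps$. This is impossible, since $\Phi(-3z)/\Phi(-2z)\to0$ as $z\to\infty$. Hence $L=K_t^+$. \qed

\section{An Extension: Atoms at the Origin}\label{sec:ext}

The hypothesis on atoms was used only at time zero, in Lemma \ref{lem:cross}. It can be dropped by making the first jump by hand. When both phases have an atom at the origin, this amounts to choosing which of them moves first.

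\begin{cor}
Let $\alpha,\beta>0$. Then \eqref{prob} has a physical solution for all $X_{0-}\ge0$ and $Y_{0-}\le0$.
\end{cor}

\noindent\textbf{Proof.} By the main theorem and symmetry, we may assume that $\bP(X_{0-}=0)>0$. Then $K:=\inf\{x>0:\,\alpha\bP(X_{0-}\le x)<x\}$ lies in $(0,\alpha]$. The monotonicity and right-continuity of the distribution function give $\alpha\bP(X_{0-}\le K)=K$, and there are arbitrarily small $x>0$ with
\begin{equation}\label{stable}
\alpha\bP(K<X_{0-}\le K+x)<x.
\end{equation}
Put $\alpha':=\alpha\bP(X_{0-}>K)$ and $Y'_{0-}:=Y_{0-}-K$. Let $X'_{0-}$ have the law of $X_{0-}-K$ given $X_{0-}>K$, or let $X'_{0-}:=1$ if $\alpha'=0$. The main theorem provides a physical solution $\Lambda'$ for the data $(\alpha',\beta,X'_{0-},Y'_{0-})$. For these data, both quantities in \eqref{K} vanish at $t=0$, by \eqref{stable} and because $Y'_{0-}\le-K$. Hence $\Lambda'_0=0$.

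Now set $\Lambda_t:=K+\Lambda'_t$ for $t\ge0$. Then $\alpha\bP(\sigma\le t)=K+\alpha'\bP(\sigma'\le t)$ and $\tau=\tau'$, so $\Lambda$ solves \eqref{prob}. Its jump at time zero has size $K=K_0^+$. At every $t>0$, the jumps and the quantities \eqref{K} are the same for $\Lambda$ and $\Lambda'$. Thus $\Lambda$ is physical. \qed

\end{document}
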